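\documentclass[12pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{maintheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\numberwithin{equation}{section}
\newcommand{\D}{\mathbb D}
\newcommand{\W}{\mathcal W}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}
\begin{center}
{\scshape\Large A Single Construction for Angular Derivative Sets\\ and Almost Isometries\par}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Lorenzo recently showed that the sets on which analytic self-maps of the unit disc have a finite angular derivative are the $F_\sigma$ subsets of the circle, and that every countable dense set arises from an almost isometry. We derive both results from one short construction. The same argument shows that the sets arising from almost isometries are exactly the dense $F_\sigma$ sets.
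\end{abstract}

\section{Introduction}

Write $\D$ for the open unit disc and $\mathcal S$ for the class of analytic maps $f:\D\to\D$. We say that $f\in\mathcal S$ has a \emph{finite angular derivative} at $\zeta\in\partial\D$ if, for some $\eta\in\partial\D$, the quotient $(f(z)-\eta)/(z-\zeta)$ has a finite non-tangential limit at $\zeta$. The set of such points $\zeta$ is denoted by $\mathcal F(f)$. The Julia--Carath\'eodory theorem \cite[Chapter~4]{Shapiro} states that $\zeta\in\mathcal F(f)$ exactly when
\begin{equation}\label{eq:JC}
\liminf_{z\to\zeta}\frac{1-|f(z)|}{1-|z|}<\infty .
\end{equation}
Bergman \cite{Bergman} studied $\mathcal F(f)$ when $\log(1-|f|)$ is integrable on the circle, and realized every countable union of Beurling--Carleson sets in this way. The description for arbitrary $f$ is due to Lorenzo \cite[Theorem~1]{Lorenzo}.

\begin{maintheorem}[Lorenzo]\label{thm:fsigma}
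\leavevmode
\begin{enumerate}
\item[(a)] The set $\mathcal F(f)$ is $F_\sigma$ for every $f\in\mathcal S$.
\item[(b)] Every $F_\sigma$ set $E\subset\partial\D$ equals $\mathcal F(B)$ for some Blaschke product $B$.
\end{enumerate}
\end{maintheorem}

A map $f\in\mathcal S$ is an \emph{almost isometry} if there is $c>0$ such that
\[
\operatorname{diam}_h f(\mathcal B)\ge\operatorname{diam}_h\mathcal B-c
\]
for all hyperbolic discs $\mathcal B\subset\D$, where $\operatorname{diam}_h$ is the hyperbolic diameter. Garnett and Papadimitrakis \cite{GP} showed that these maps are Blaschke products and characterized their zeros; related classes appear in \cite{IN1,IN2}. For an almost isometry $B$ the set $\mathcal F(B)$ is dense. An example of Carleson and Jones, included in \cite{GP}, shows that it can have measure zero, and Lorenzo \cite[Theorem~2]{Lorenzo} proved that it can be any countable dense set. Our proof of his result makes no use of countability, so it gives a full characterization.

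\begin{maintheorem}\label{thm:dense}
A set $E\subset\partial\D$ equals $\mathcal F(B)$ for some almost isometry $B$ if and only if $E$ is a dense $F_\sigma$ set. In particular, this holds for every countable dense set $E$.
\end{maintheorem}

In \cite{Lorenzo} the two theorems come from separate constructions. The second one treats the dyadic points first, through a combinatorial study of binary words, and then moves the zeros by a bi-Lipschitz map obtained from a back-and-forth argument. Neither step is needed here. We write $E$ as an increasing union of compact sets $K_n$ and put one zero above each arc of a fine Whitney decomposition of $\partial\D\setminus K_n$. Every choice of the sets $K_n$ gives Theorem~\ref{thm:fsigma}(b). If $E$ is dense, we can arrange that each point of the circle is at least twice as close to $K_{n+1}$ as to the zeros of stage $n$. This one condition makes the same product an almost isometry.

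Several ingredients are borrowed. As in \cite[Section~5]{Lorenzo}, we place zeros at depth $m(J)^2$ above dyadic arcs $J$, add a zero at the origin, and check the Garnett--Papadimitrakis criterion. Arcs of length about $\varepsilon\dist(J,K)^2$ are used for outer functions in \cite[Theorem~3.3]{Lorenzo}. Lemma~\ref{lem:average} is a version of the classical averaging argument for the Marcinkiewicz integral \cite[Chapter~I, \S2]{Stein}. What we add is the choice of the sets $K_n$ in Lemma~\ref{lem:choice} and its use in Proposition~\ref{prop:AI1}.

Section~2 states the known criteria that we need. Section~3 defines the zeros and proves Theorem~\ref{thm:fsigma}. The sets $K_n$ for a dense $E$ are chosen in Section~4, and Theorem~\ref{thm:dense} is proved in Section~5.

\section{Preliminaries}

Let $m$ be normalized length on $\partial\D$. An arc $I$ has centre $c_I$, and $tI$ is the concentric arc of length $t\,m(I)$. Distances are Euclidean, with the convention $\dist(\,\cdot\,,\varnothing)=2$. If the shorter arc between $\xi,\eta\in\partial\D$ has normalized length $t$, then
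\begin{equation}\label{eq:chord}
4t\le|\xi-\eta|\le2\pi t .
\end{equation}

For a Blaschke sequence $Z\subset\D$, a point $\xi\in\partial\D$ and an arc $I$, put $z_I=(1-m(I))c_I$ and
\[
P_a(\xi)=\frac{1-|a|^2}{|\xi-a|^2},\qquad
S_Z(\xi)=\sum_{a\in Z}P_a(\xi),\qquad
T_Z(I)=\sum_{a\in Z}\frac{1-|a|^2}{|1-\overline a z_I|^2}.
\]
By Frostman's theorem \cite{Frostman} (see also \cite[Section~1.7]{CMR}), the Blaschke product $B$ with zeros $Z$ satisfies
\begin{equation}\label{eq:Frostman}
\mathcal F(B)=\{\xi\in\partial\D:S_Z(\xi)<\infty\}.
\end{equation}
We use the criterion of \cite{GP} in the same form as \cite{Lorenzo} does.

\begin{theoremA}[Garnett--Papadimitrakis]\label{thm:GP}
Every almost isometry is a Blaschke product. A Blaschke product with zeros $Z$ is an almost isometry exactly when, for some $A>0$ and all arcs $I$ with $0<m(I)<1/2$,
\begin{gather}
\inf_{\xi\in I}S_Z(\xi)\le A\,T_Z(I),\tag{AI1}\label{AI1}\\
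(1-|z_I|^2)\,T_Z(I)\le A.\tag{AI2}\label{AI2}
\end{gather}
\end{theoremA}

Condition \eqref{AI2} holds if $\sum_{a\in Z}(1-|a|^2)\delta_a$ is a Carleson measure, that is, if its mass on each box $Q(I)=\{r\xi:\xi\in I,\ 1-m(I)<r<1\}$ is at most a constant times $m(I)$; see \cite[Chapter~VI, Lemma~3.3]{Garnett}.

The \emph{dyadic arcs} of generation $k\ge1$ are the $2^k$ closed arcs $\{e^{2\pi it}:j2^{-k}\le t\le(j+1)2^{-k}\}$. To a dyadic arc $J$ we attach the point
\[
a_J=(1-m(J)^2)\,c_J .
\]
These points are distinct, and they form a Blaschke sequence because $\sum_{k\ge1}2^k4^{-k}=1$. Since $|c_J-a_J|\le|\xi-a_J|$ for all $\xi\in\partial\D$, we have
\begin{equation}\label{eq:upper}
|\xi-a_J|\ge\tfrac12|\xi-c_J|,\qquad
P_{a_J}(\xi)\le\frac{8\,m(J)^2}{|\xi-c_J|^2},\qquad \xi\in\partial\D .
\end{equation}
For $\xi\in J$ we have $|\xi-a_J|\le\pi m(J)+m(J)^2\le4m(J)$, and so
\begin{equation}\label{eq:lower}
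P_{a_J}(\xi)\ge\tfrac1{16},\qquad \xi\in J .
\end{equation}

\section{Finite angular derivative sets}

Let $K_1\subset K_2\subset\cdots$ be compact subsets of $\partial\D$, possibly empty. Let $\W_n$ consist of the dyadic arcs $J$ that are maximal under inclusion among those satisfying
\begin{equation}\label{eq:whitney}
m(J)\le2^{-n}\dist(J,K_n)^2 .
\end{equation}
Define the sets
\begin{equation}\label{eq:Z}
Z_n=\{a_J:J\in\W_n\},\qquad Z=\{0\}\cup\bigcup_{n\ge1}Z_n ,
\end{equation}
and let $B$ be the Blaschke product with a simple zero at each point of $Z$. Note that $\W_n$ and $Z_n$ depend only on $n$ and $K_n$.

\begin{lemma}[Whitney block]\label{lem:block}
\leavevmode
\begin{enumerate}
\item[(a)] The arcs of $\W_n$ have disjoint interiors and their union is $\partial\D\setminus K_n$. Each point of $\partial\D\setminus K_n$ has a neighbourhood that meets at most two of them.
\item[(b)] The sum $S_{Z_n}$ is finite at every point of $\partial\D$, and $S_{Z_n}\le2^{3-n}$ on $K_n$.
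\end{enumerate}
\end{lemma}

\begin{proof}
(a) The interiors are disjoint by maximality, and the arcs avoid $K_n$ by \eqref{eq:whitney}. Let $\xi\notin K_n$. For large $k$, the one or two dyadic arcs of generation $k$ containing $\xi$ satisfy \eqref{eq:whitney}. Hence at most two arcs of $\W_n$ cover an open neighbourhood of $\xi$, and no other arc of $\W_n$ meets that neighbourhood.

(b) For $\xi\in K_n$, \eqref{eq:upper} and \eqref{eq:whitney} give $P_{a_J}(\xi)\le2^{3-n}m(J)$ for each $J\in\W_n$, and the lengths $m(J)$ add up to at most $1$. For $\xi\notin K_n$, all but two of the arcs stay a fixed positive distance from $\xi$, so the sum converges by \eqref{eq:upper}.
\end{proof}

\begin{proposition}\label{prop:FB}
The product $B$ satisfies $\mathcal F(B)=\bigcup_nK_n$.
\end{proposition}

\begin{proof}
If $\xi\in K_N$, then Lemma~\ref{lem:block}(b) gives
\[
S_Z(\xi)\le1+\sum_{n<N}S_{Z_n}(\xi)+\sum_{n\ge N}2^{3-n}<\infty .
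\]
If $\xi$ lies in no $K_n$, then for each $n$ it lies in an arc of $\W_n$, whose length is at most $2^{2-n}$. Infinitely many of these arcs are distinct, so $S_Z(\xi)=\infty$ by \eqref{eq:lower}. Now apply \eqref{eq:Frostman}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fsigma}]
\textbf{Part (a).} We claim that
\[
\mathcal F(f)=\bigcup_{N\ge1}\ \bigcap_{0<r<1}\{\zeta\in\partial\D:1-|f(r\zeta)|\le N(1-r)\}.
\]
A point of the right-hand side satisfies \eqref{eq:JC}. Conversely, if $\zeta\in\mathcal F(f)$ and $\eta$ is as in the definition, then $1-|f(r\zeta)|\le|\eta-f(r\zeta)|\le N(1-r)$ for some $N$ and all $r\in(0,1)$. This proves the claim, and each of the intersections is closed.

\medskip\noindent\textbf{Part (b).} Write $E$ as an increasing union of compact sets $K_n$ and apply Proposition~\ref{prop:FB}.
\end{proof}

\section{The construction for dense sets}

When $E$ is dense, we enlarge the compact sets as the construction proceeds.

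\begin{lemma}[Choice of the compact sets]\label{lem:choice}
Every dense $F_\sigma$ set $E\subset\partial\D$ is the union of compact sets $\varnothing=K_1\subset K_2\subset\cdots$ such that
\begin{equation}\label{eq:key}
\dist(x,K_{n+1})\le\tfrac12|x-a|,\qquad x\in\partial\D,\quad a\in Z_n,\quad n\ge1 .
\end{equation}
\end{lemma}

\begin{proof}
Write $E=\bigcup_{n\ge1}F_n$ with $F_n$ compact. Suppose that $K_n\subset E$ has been chosen, so that $\W_n$ and $Z_n$ are defined. By Lemma~\ref{lem:block}(a), the set $Z_n$ can accumulate only at points of $K_n$. Thus $\dist(J,Z_n)>0$ for every $J\in\W_n$. As $E$ is dense, there is a finite set $E_J\subset E\cap J$ that comes within $\frac12\dist(J,Z_n)$ of every point of $J$. Put
\[
K_{n+1}=K_n\cup F_n\cup\bigcup_{J\in\W_n}E_J\subset E .
\]
The last union also accumulates only at points of $K_n$, so $K_{n+1}$ is compact. Inequality \eqref{eq:key} is trivial for $x\in K_n$. Any other $x$ lies in some $J\in\W_n$, and then \eqref{eq:key} follows from the choice of $E_J$. Finally, $\bigcup_nK_n=E$ because $F_n\subset K_{n+1}$.
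\end{proof}

\section{Dyadic estimates and almost isometries}

Fix a dense $F_\sigma$ set $E$, take the sets $K_n$ from Lemma~\ref{lem:choice}, and define $Z$ by \eqref{eq:Z}. We check the two conditions of Theorem~\ref{thm:GP}.

\begin{lemma}[Averaging]\label{lem:average}
Let $L$ be an arc and let $\mathcal V$ be a family of dyadic subarcs of $L$ with disjoint interiors. Then $\sum_{J\in\mathcal V}P_{a_J}(x)<100$ for some $x\in\frac12L$.
\end{lemma}

\begin{proof}
By \eqref{eq:upper} and \eqref{eq:chord},
\[
\int_{\partial\D}\min\Bigl\{1,\frac{P_{a_J}}{100}\Bigr\}\,dm
\le\int_{\mathbb R}\min\Bigl\{1,\frac{m(J)^2}{100\,t^2}\Bigr\}\,dt=\frac25\,m(J).
\]
Wherever $\sum_{J\in\mathcal V}P_{a_J}\ge100$, the integrands on the left add up to at least $1$. The set of such points therefore has measure at most $\frac25m(L)$, and it cannot contain $\frac12L$.
\end{proof}

\begin{proposition}[Condition (AI1)]\label{prop:AI1}
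The set $Z$ satisfies \eqref{AI1}.
\end{proposition}

\begin{proof}
Given $I$, choose a dyadic arc $L$ with $3L\subset I$ and $m(I)/10<m(L)\le m(I)/5$. Let $n$ be the largest index with $K_n\cap L=\varnothing$. It exists because $K_1=\varnothing$ and $E$ is dense. Put
\[
Y=Z_1\cup\dots\cup Z_n,\qquad Y_0=\{a_J:J\in\W_n,\ J\subset L\}.
\]
By Lemma~\ref{lem:average} there is $x\in\frac12L$ with $S_{Y_0}(x)<100$. We bound $S_Y$ at $x$, and then move $x$ to the nearest point of $K_{n+1}$.

We first claim that
\begin{equation}\label{eq:far}
|x-a|\ge\tfrac12m(L),\qquad a\in Y\setminus Y_0 .
\end{equation}
By \eqref{eq:chord}, every point of $\partial\D$ outside the interior of $L$ is at distance at least $m(L)$ from $x$. If $a\in Z_j$ with $j<n$, then $K_{j+1}$ misses $L$, and \eqref{eq:key} gives $|x-a|\ge2\dist(x,K_{j+1})\ge2m(L)$. Otherwise $a=a_J$ with $J\in\W_n$ and $J\not\subset L$. Then either $J$ and $L$ have disjoint interiors, or $L$ lies in one half of $J$. In both cases $c_J$ is not interior to $L$, and \eqref{eq:far} follows from \eqref{eq:upper}.

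Since $|x-z_I|\le(\pi+1)m(I)\le42\,m(L)$, inequality \eqref{eq:far} gives
\[
|1-\overline az_I|\le|1-\overline ax|+|x-z_I|\le85\,|x-a|,\qquad a\in Y\setminus Y_0 .
\]
Consequently
\begin{equation}\label{eq:atx}
S_Y(x)\le100+85^2\,T_Z(I).
\end{equation}

Now let $\xi$ be a point of $K_{n+1}$ nearest to $x$. Since $K_{n+1}$ meets $L$, we have $\xi\in3L\subset I$. For $a\in Z_j$ with $j\le n$, \eqref{eq:key} gives
\[
|\xi-x|\le\dist(x,K_{j+1})\le\tfrac12|x-a| ,
\]
so $|\xi-a|\ge\frac12|x-a|$. Hence $S_Y(\xi)\le4S_Y(x)$. For $j>n$ we have $\xi\in K_j$, so $S_{Z_j}(\xi)\le2^{3-j}$ by Lemma~\ref{lem:block}(b). Together with \eqref{eq:atx}, this yields
\[
S_Z(\xi)\le1+4S_Y(x)+\sum_{j>n}2^{3-j}\le405+4\cdot85^2\,T_Z(I).
\]
As $0\in Z$, we have $T_Z(I)\ge1$, and \eqref{AI1} follows.
\end{proof}

\begin{proposition}[Condition (AI2)]\label{prop:AI2}
The set $Z$ satisfies \eqref{AI2}.
\end{proposition}

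\begin{proof}
An arc $I$ contains at most $2^km(I)+1$ centres of dyadic arcs of generation $k$. Summing over all dyadic arcs, we get
\[
\sum_{a_J\in Q(I)}(1-|a_J|^2)\le2\sum_{k\ge1:\ 4^{-k}<m(I)}4^{-k}\bigl(2^km(I)+1\bigr)\le5\,m(I).
\]
This is the Carleson condition for $Z\setminus\{0\}$. The origin adds at most $1$ to the left-hand side of \eqref{AI2}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dense}]
\textbf{Necessity.} Let $B$ be an almost isometry. The set $\mathcal F(B)$ is $F_\sigma$ by Theorem~\ref{thm:fsigma}(a). By Theorem~\ref{thm:GP}, $B$ is a Blaschke product whose zeros satisfy \eqref{AI1}. The right-hand side of \eqref{AI1} is finite, so \eqref{eq:Frostman} shows that $\mathcal F(B)$ meets every arc.

\medskip\noindent\textbf{Sufficiency.} Let $E$ be a dense $F_\sigma$ set, and let $B$ be the Blaschke product with the zero set $Z$ of this section. Then $\mathcal F(B)=E$ by Proposition~\ref{prop:FB}. By Propositions~\ref{prop:AI1} and~\ref{prop:AI2} and Theorem~\ref{thm:GP}, $B$ is an almost isometry. The last assertion of the theorem holds because countable sets are $F_\sigma$.
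\end{proof}

\begin{thebibliography}{99}

\bibitem{Bergman}
A.~Bergman, \emph{A sharp entropy condition for the density of angular derivatives}, arXiv:2409.14389, 2024.

\bibitem{CMR}
J.~A. Cima, A.~L. Matheson and W.~T. Ross, \emph{The Cauchy Transform}, Mathematical Surveys and Monographs 125, American Mathematical Society, Providence, RI, 2006.

\bibitem{Frostman}
O.~Frostman, \emph{Sur les produits de Blaschke}, Kungl. Fysiografiska S\"allskapets i Lund F\"orhandlingar \textbf{12} (1942), no.~15, 169--182.

\bibitem{Garnett}
J.~B. Garnett, \emph{Bounded Analytic Functions}, revised first edition, Springer, New York, 2007.

\bibitem{GP}
J.~B. Garnett and M.~Papadimitrakis, \emph{Almost isometric maps of the hyperbolic plane}, J. London Math. Soc. (2) \textbf{43} (1991), 269--282.

\bibitem{IN1}
O.~Ivrii and A.~Nicolau, \emph{Analytic mappings of the unit disk which almost preserve hyperbolic area}, Proc. London Math. Soc. \textbf{129} (2024), no.~5, e70001.

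\bibitem{IN2}
O.~Ivrii and A.~Nicolau, \emph{Analytic mappings of the unit disk with bounded compression}, arXiv:2507.15200, 2025.

\bibitem{Lorenzo}
A.~Lorenzo, \emph{Finite angular derivative sets and almost isometries of the hyperbolic disc}, arXiv preprint, November 2026.

\bibitem{Shapiro}
J.~H. Shapiro, \emph{Composition Operators and Classical Function Theory}, Springer-Verlag, New York, 1993.

\bibitem{Stein}
E.~M. Stein, \emph{Singular Integrals and Differentiability Properties of Functions}, Princeton University Press, Princeton, NJ, 1970.

\end{thebibliography}

\end{document}
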